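\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact bounds on superfluid and density-wave exponents
in one-dimensional Bose-Fermi mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dominant order, and the sign of the effect of fermions
on superfluidity, in microscopic models of one-dimensional bosons and
spinless fermions. The main tool is an exact sum rule that writes a
superfluid exponent as a free-fermion term plus an explicit remainder.
For the Lai-Yang mixture we prove, at all couplings and compositions,
that the boson field has the slowest decay and that no density-wave or
$p$-wave susceptibility has a power-law divergence. The boson exponent
increases strictly with the coupling and with the fermion fraction,
which gives sharp bounds on it. At fixed boson density, both dilute and
dense fermions enhance superfluidity, while at strong coupling an
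intermediate density suppresses it. For hard-core bosons with the same
mass as the fermions, an interaction of any strength and either sign
suppresses the superfluidity of both species. For unequal masses we give
the necessary and sufficient condition for enhancement at second order
in the interaction.
\end{abstract}
\maketitle

\section{Introduction}

Optical lattices can confine ultracold atoms to narrow tubes, in which
bosons have been driven into the hard-core
regime~\cite{paredes,kinoshita}. They can also hold bosons and fermions
together, and in three dimensions the fermions were found to reduce the
coherence of the bosons~\cite{guenter}. In one dimension, a stable
mixture with incommensurate densities is a two-component
Tomonaga-Luttinger liquid~\cite{haldane,cazalilla,mathey}. Its
correlations decay as power laws, and the competition between
superfluidity and density waves is decided by their exponents.

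Orignac, Tsuchiizu and Suzumura~\cite{ots} expressed these exponents
through a stiffness matrix $M$ and an inverse compressibility matrix
$N$. They showed that the density-density coupling $N_{BF}$ enhances the
superfluidity of both species, whereas the current-current coupling
$M_{BF}$ suppresses that of the bosons. From the first effect they
concluded that fermion doping always favors superfluidity. Their
comparisons are made at fixed diagonal elements of $M$ and $N$. A
microscopic interaction shifts these elements too, already at the order
at which the enhancement appears. The effective Hamiltonian therefore
leaves the sign of the total effect open.

Microscopic information is available for the integrable mixture of Lai
and Yang~\cite{laiyang,imambekov,batchelor}. Frahm and
Palacios~\cite{frahm} related its exponents to a dressed charge matrix.
They computed the one-particle exponents numerically at several
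couplings, and in closed form at infinite coupling, where the boson
exponent exceeds that of the pure gas. Recently, Chandak, Petkovi\'c and
Ristivojevic expressed $M$ and $N$ through the same matrix, proved
stability against demixing~\cite{chandak1}, and reduced the equations to
scalar ones on a special line~\cite{chandak2}. Drude weights were also
studied in Ref.~\onlinecite{liu}. To our knowledge, the ordering of the
exponents and their monotonicity have not been established at general
coupling and composition.

This article settles both questions. The models are defined in
Sec.~\ref{sec:ham}. In Sec.~\ref{sec:corr} we derive a sum rule for the
dressed charge and use it to compare all order parameters of the Lai-Yang
mixture. The main result is in Sec.~\ref{sec:var}: the boson exponent
increases strictly with coupling and with fermion fraction, and obeys the
sharp bounds~(\ref{eq:main}). There we also show that doping at fixed
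boson density can change the sign of its effect twice.
Section~\ref{sec:hc} treats hard-core bosons, first at arbitrary
boson-fermion coupling and then at arbitrary mass ratio.

\section{Hamiltonian}\label{sec:ham}

With $\hbar=1$, the Hamiltonian is
\begin{align}
H=\int dx\Big[&\sum_{\sigma=B,F}
\frac{\partial_x\psi_\sigma^\dagger\partial_x\psi_\sigma}{2m_\sigma}
+\frac{V_{BB}}{2}\psi_B^{\dagger2}\psi_B^2\nonumber\\
&+V_{BF}\,\psi_B^\dagger\psi_B\psi_F^\dagger\psi_F\Big].
\end{align}
The mean densities are $\rho_B,\rho_F>0$. We write
$\rho=\rho_B+\rho_F$ and $x_F=\rho_F/\rho$. At low energy~\cite{ots},
\begin{equation}
H=\sum_{\sigma\sigma'}\int\frac{dx}{2\pi}
\big[M_{\sigma\sigma'}\partial_x\theta_\sigma\partial_x\theta_{\sigma'}
+N_{\sigma\sigma'}\partial_x\phi_\sigma\partial_x\phi_{\sigma'}\big].
\end{equation}
If $\varepsilon$ is the ground-state energy density and $w_\sigma$ is the
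boundary twist per unit length, then
$M=\pi\,\partial_w^2\varepsilon$ and
$N=\pi^{-1}\partial_\rho^2\varepsilon$, both understood as Hessians.

Local order parameters are represented by the vertex operators
$\exp[i\sum_\sigma(n_\sigma\theta_\sigma+2j_\sigma\phi_\sigma)]$, where
$n_B$, $n_F$, $j_B$ and $j_F-n_F/2$ are integers. Their equal-time
correlations decay as $|x|^{-\eta}$, with
\begin{equation}
\eta=\tfrac12 n^\top\eta_\theta\, n+2j^\top\eta_\phi\, j,\quad
\eta_\phi=\eta_\theta^{-1}=(MN)^{-1/2}M .
\label{eq:eta}
\end{equation}
The susceptibility has a power-law divergence when $\eta<2$. As in
Ref.~\onlinecite{ots}, $\eta_S^{(B)}$ denotes the exponent for $n_B=1$,
$\eta_S^{(F)}$ that for $n_F=2$ ($p$-wave pairing), and
$\eta_{ADW}^{(\sigma)}$ that for $j_\sigma=1$ (atomic density wave). The
other integers are zero in each case. Free fermions have
$\eta_S^{(F)}=\eta_{ADW}^{(F)}=2$. Pure bosons have $\eta_S^{(B)}=1/(2K)$,
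where $K\ge1$ is the Lieb-Liniger parameter~\cite{lieb,haldane}.

For $m_B=m_F=m$ there are two solvable families. Each has two kinds of
Bethe roots, which fill intervals $I_\beta=[-Q_\beta,Q_\beta]$,
$\beta=1,2$. Let $\nu_\beta$ be the number of roots per unit length. The
kernels are built from
\begin{equation}
a(\lambda)=\frac{1}{2\pi}\frac{c}{\lambda^2+c^2/4},\qquad
c=m|V_{BF}|>0 .
\end{equation}
The Lai-Yang mixture has $V_{BB}=V_{BF}>0$
and~\cite{laiyang,imambekov}
\begin{equation}
\mathcal K=\begin{pmatrix}0&a\\a&0\end{pmatrix},\qquad
\nu=(\rho,\rho_B).
\label{eq:LY}
\end{equation}
Its dimensionless coupling is $\gamma=c/\rho$.

The second family has $V_{BB}=\infty$. The Girardeau
mapping~\cite{girardeau} turns it into the Yang-Gaudin
gas~\cite{yang,gaudin}. Assume $\rho_B\ne\rho_F$ and label the denser
species by $\uparrow$. With the upper sign for $V_{BF}>0$,
\begin{equation}
\mathcal K=\begin{pmatrix}0&\pm a\\ \pm a&-a*a\end{pmatrix},\qquad
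\nu=(\rho_\uparrow\pm\rho_\downarrow,\rho_\downarrow).
\label{eq:YG}
\end{equation}
Here and below, $*$ is convolution on the whole line.

Let $P$ restrict the component $\beta$ of a function to $I_\beta$. The
dressed charge matrix is defined by
\begin{equation}
\xi^{(\alpha)}_\beta=\delta_{\alpha\beta}
+(\mathcal K*P\xi^{(\alpha)})_\beta,\qquad
Z_{\alpha\beta}=\xi_\beta^{(\alpha)}(Q_\beta).
\label{eq:xi}
\end{equation}
The Fourier transform of $1-\mathcal K$ is positive definite at every
nonzero frequency. Hence such equations have unique solutions, which
depend smoothly on the $Q_\beta$. In the Lai-Yang mixture the root
densities are $\xi^{(1)}_\beta/2\pi$.

A state whose root numbers change by $y_\beta$, with backscattering
numbers $D_\beta$, has the finite-size energy
\begin{equation}
\frac{2\pi}{L}\sum_\beta v_\beta
\big[\tfrac14(Z^{-1}y)_\beta^2+(Z^\top D)_\beta^2\big],
\end{equation}
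where $v_\beta$ are the two sound
velocities~\cite{izergin,frahm,frahmkorepin,lee}.
Equation~(\ref{eq:eta}) then becomes
\begin{equation}
\eta=\tfrac12|Z^{-1}y|^2+2|Z^\top D|^2 .
\label{eq:etaZ}
\end{equation}
For the Lai-Yang mixture, $y=(n_B+n_F,n_B)$ and $D=(j_F,j_B-j_F)$.

We take the Bethe equations and the standard formula~(\ref{eq:etaZ}) as
given. Everything deduced from them below is exact. Perturbation theory
is used only in Sec.~\ref{sec:mass}.

\section{Superfluid and density wave correlations}\label{sec:corr}

We first need a representation of $Z^{-1}$ in which signs can be read
off. For a vector $y$, let $e=(e_1,e_2)$ be the odd function that solves
\begin{equation}
e_\beta(\lambda)=\begin{cases}
(\mathcal K*e)_\beta(\lambda),&|\lambda|<Q_\beta,\\
y_\beta\,\mathrm{sgn}\,\lambda,&|\lambda|>Q_\beta .
\end{cases}
\label{eq:odd}
\end{equation}
It jumps by $J_\beta=y_\beta-e_\beta(Q_\beta^-)$ at $\pm Q_\beta$, so that
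\begin{equation}
e_\beta'=J_\beta[\delta(\lambda-Q_\beta)+\delta(\lambda+Q_\beta)]
+[P(\mathcal K*e')]_\beta .
\label{eq:deriv}
\end{equation}
We evaluate $\int\xi^{(\alpha)}\cdot e'$ in two ways.
Equation~(\ref{eq:deriv}) gives
$2(ZJ)_\alpha+\int P\xi^{(\alpha)}\cdot\mathcal K*e'$.
Equation~(\ref{eq:xi}) and the symmetry of $\mathcal K$ give $2y_\alpha$
plus the same integral. Therefore $Z$ is invertible and
\begin{equation}
J=Z^{-1}y .
\label{eq:J}
\end{equation}
This is a matrix version of the known relation between the inverse
dressed charge and the shift function~\cite{slavnov}.

Next, take an even kernel $k$ of unit integral, with tail
$T_k(\lambda)=\int_\lambda^\infty k$, and define
\begin{equation}
\langle f,g\rangle_k=-\int_0^\infty\!\!\int_0^\infty
f(s)\,k'(s+s')\,g(s')\,ds\,ds' .
\end{equation}
Let $f$ and $g$ be odd, of bounded variation, and continuous at the
origin. Writing each as the integral of its derivative, we find
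\begin{equation*}
\int_0^\infty\! f\,(k*g)'=\iint[T_k(s-s')+T_k(s+s')]\,df(s)\,dg(s'),
\end{equation*}
where $s,s'>0$. We add the same expression with $f$ and $g$ exchanged.
The relations $T_k(s)+T_k(-s)=1$ and
$T_k(s+s')=-\int_s^\infty\!\int_{s'}^\infty k'(z+z')\,dz'dz$ then give
\begin{equation}
\int_0^\infty\![f(k*g)'+g(k*f)']=f(\infty)g(\infty)
+2\langle f,g\rangle_k .
\label{eq:scalar}
\end{equation}

Now put $\varphi=e-\mathcal K*e$ and $\kappa=\int\mathcal K$. The
component $\varphi_\beta$ vanishes on $(0,Q_\beta)$ and equals $J_\beta$
at $Q_\beta^+$. Beyond that point its derivative is
$-(\mathcal K*e)'_\beta$, and it tends to $(y-\kappa y)_\beta$.
Integrating $(\varphi_\beta^2)'$ from $Q_\beta$ to infinity yields
\begin{align*}
|J|^2&=|y-\kappa y|^2+2\int_0^\infty\varphi\cdot(\mathcal K*e)'\\
&=|y-\kappa y|^2-|\kappa y|^2+2\int_0^\infty e\cdot(\mathcal K*e)' .
\end{align*}
Applying Eq.~(\ref{eq:scalar}) to each entry of $\mathcal K$, we obtain
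the sum rule
\begin{align}
|Z^{-1}y|^2={}&y^\top(1-\kappa)y\nonumber\\
&-2\int_0^\infty\!\!\int_0^\infty
e(s)^\top\mathcal K'(s+s')\,e(s')\,ds\,ds' .
\label{eq:sumrule}
\end{align}
The first term is the familiar Wiener-Hopf value for infinite
intervals~\cite{devega}. The second is the exact correction for finite
intervals. It is useful because $a'<0$ on the positive axis, so that
$\langle f,g\rangle_a>0$ for nonzero $f,g\ge0$.

\subsection{Superfluid correlations}\label{sec:sf}

Until the end of Sec.~\ref{sec:var} we consider the Lai-Yang mixture. On
odd functions, convolution with $a$ acts on the half-line through
\begin{equation}
a_-(\lambda,s)=a(\lambda-s)-a(\lambda+s)>0,\qquad \lambda,s>0 .
\end{equation}
Its integral over $s>0$ is $1-2T(\lambda)<1$, where
$T(\lambda)\equiv T_a(\lambda)=\pi^{-1}\arctan(c/2\lambda)$ for
$\lambda>0$. Write $\bar\beta=3-\beta$. The system
\begin{equation}
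f_\beta(\lambda)=h_\beta(\lambda)
+\int_0^{Q_{\bar\beta}}a_-(\lambda,s)f_{\bar\beta}(s)\,ds
\label{eq:compare}
\end{equation}
is therefore solved by a convergent iteration with a positive kernel. If
$h\ge0$ is continuous and nonzero, then $f_\beta>h_\beta$ or
$f_\beta=h_\beta>0$ on $(0,Q_\beta]$, and in fact $f_\beta>h_\beta$ since
both components are then positive. We call this the comparison
principle.

Let $e^{(\alpha)}$ solve Eq.~(\ref{eq:odd}) with
$y_\beta=\delta_{\alpha\beta}$. It obeys Eq.~(\ref{eq:compare}) with a
nonnegative source, which comes from the region $s>Q_\alpha$. Thus
$e^{(\alpha)}\ge0$ on the half-line, and
\begin{equation}
E_{\alpha\beta}\equiv e^{(\alpha)}_\beta(Q_\beta^-)>0 .
\end{equation}
The function $\mathcal A_\beta=1-e_\beta^{(1)}-e_\beta^{(2)}$ obeys
\begin{equation}
\mathcal A_\beta(\lambda)=2T(\lambda)
+\int_0^{Q_{\bar\beta}}a_-(\lambda,s)\mathcal A_{\bar\beta}(s)\,ds .
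\label{eq:A}
\end{equation}
Its edge values $A_\beta=1-E_{1\beta}-E_{2\beta}$ therefore satisfy
\begin{equation}
2T(Q_\beta)<A_\beta<1 .
\label{eq:Abound}
\end{equation}

By Eq.~(\ref{eq:J}), $Z^{-1}=1-E^\top$. The columns of this matrix are
\begin{equation}
Y_1=(1-E_{11},-E_{12}),\quad Y_2=(-E_{21},1-E_{22}),
\label{eq:Y}
\end{equation}
and $A=Y_1+Y_2$. The rows of $E^\top$ sum to less than one, so
$Z=\sum_{l\ge0}(E^\top)^l$. It follows that all entries of $Z$ are
positive and that $Z_{11},Z_{22}>1$. Also $\det Z>0$, because
$1-E_{11}>E_{21}$ and $1-E_{22}>E_{12}$.

For the kernel~(\ref{eq:LY}) the sum rule reads
\begin{equation}
|Z^{-1}y|^2=(y_1-y_2)^2+4\langle e_1,e_2\rangle_a ,
\label{eq:sumLY}
\end{equation}
with $e=y_1e^{(1)}+y_2e^{(2)}$ and $y_1-y_2=n_F$. The remainder is a
quadratic form in $y$ whose coefficients are all positive. Together with
Eq.~(\ref{eq:Y}), this gives
\begin{equation}
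1<|Y_\alpha|^2<2,\qquad Y_1\cdot Y_2<0,\qquad Y_2\cdot A>0 .
\label{eq:Yineq}
\end{equation}
The last inequality follows by polarizing Eq.~(\ref{eq:sumLY}) between
$y=(0,1)$ and $y=(1,1)$, for which the first term drops out.

Since $\eta_S^{(B)}=|A|^2/2$ and $\eta_S^{(F)}=2|Y_1|^2$, we conclude that
\begin{equation}
\eta_S^{(B)}<1,\qquad 2<\eta_S^{(F)}<4 .
\label{eq:sf}
\end{equation}
Thus the bosons suppress $p$-wave pairing at every coupling and
composition. This is opposite to the effect of $N_{BF}$ alone.

The other pairing operators, with $D=0$ and $n_F$ even, fall into three
classes. If $n_F=0$, the exponent is $n_B^2\eta_S^{(B)}$. If $n_F\neq0$
and $y_1y_2\ge0$, Eq.~(\ref{eq:sumLY}) gives $\eta>n_F^2/2\ge2$. If
$y_1y_2<0$, Eq.~(\ref{eq:Yineq}) gives $\eta>(y_1^2+y_2^2)/2$. Because
$y_1-y_2$ is even, this bound is at least $4$ unless $y=\pm(1,-1)$, in
which case it equals $1$.

\subsection{Atomic density wave correlations}\label{sec:adw}

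We now show that every nonzero integer vector $D$ satisfies
\begin{equation}
|Z^\top D|^2\ge1 .
\label{eq:D}
\end{equation}
Since $D_\alpha=Y_\alpha\cdot Z^\top D$ and $|Y_\alpha|^2<2$, we have
$|Z^\top D|^2>2$ whenever some $|D_\alpha|\ge2$. For $D=\pm(1,0)$,
$\pm(0,1)$ and $\pm(1,1)$, one component of $Z^\top D$ exceeds one in
modulus, because $Z$ is positive with diagonal entries above one.

The remaining case, $D=\pm(1,-1)$, is the density wave of the fermions.
In App.~\ref{app:disks} we identify $\eta_{ADW}^{(F)}/\pi$ with the rate
at which the capacitance of two coaxial disks grows with their radii.
The Brunn-Minkowski inequality bounds this rate below by $2/\pi$, which
completes the proof of Eq.~(\ref{eq:D}). In particular,
\begin{equation}
\eta_{ADW}^{(B)}>2,\qquad \eta_{ADW}^{(F)}\ge2 .
\label{eq:adw}
\end{equation}
The constant $2$ is optimal in both bounds, and in the lower bound on
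$\eta_S^{(F)}$ (see App.~\ref{app:limits}).

By Eqs.~(\ref{eq:etaZ}) and (\ref{eq:D}), every operator with even $n_F$
and $D\ne0$ has $\eta\ge2$. For odd $n_F$, the number
$y\cdot D=n\cdot j$ is half an odd integer, and Eq.~(\ref{eq:etaZ}) gives
$\eta\ge2|y\cdot D|\ge1$.

All vertex operators are now accounted for. At every $\gamma$ and $x_F$,
the boson field and its adjoint have a strictly smaller exponent than any
other nontrivial vertex operator. Among bosonic order parameters, a
power-law divergent susceptibility is possible only for the powers of
$\psi_B$, for the dressed pair
$\psi_B^\dagger\psi_F\partial_x\psi_F$, and for their adjoints. No density
wave has one, whatever its wavevector.

\section{Variation of exponents}\label{sec:var}

Let $R=\mathcal K+\mathcal KP\mathcal K+\cdots$ be the resolvent kernel.
We introduce the symmetric matrices
\begin{equation}
R^\pm_{\beta\mu}=R_{\beta\mu}(Q_\beta,Q_\mu)
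\pm R_{\beta\mu}(Q_\beta,-Q_\mu)
\end{equation}
and $G=R^+-R^-$. All entries of $G$ are positive.

Increasing $Q_\mu$ by $\epsilon$ changes $e_\mu$ by
$-J_\mu\,\mathrm{sgn}\,\lambda$ on two segments of length $\epsilon$.
Inside the intervals, $e_\beta(\lambda)$ then changes by
$-\epsilon J_\mu[R_{\beta\mu}(\lambda,Q_\mu)-R_{\beta\mu}(\lambda,-Q_\mu)]$.
Moreover, Eq.~(\ref{eq:deriv}) gives
$e_\beta'(Q_\beta^-)=(R^+J)_\beta$. Hence, at fixed $y$,
\begin{equation}
\frac{\partial J_\beta}{\partial Q_\mu}
=R^-_{\beta\mu}J_\mu-\delta_{\beta\mu}(R^+J)_\beta .
\end{equation}
With $\partial_t\equiv\partial_{Q_1}+\partial_{Q_2}$, it follows that
\begin{equation}
\partial_tJ=-GJ,\qquad
\partial_{Q_\mu}|J|^2=-2J_\mu(GJ)_\mu .
\label{eq:flow}
\end{equation}

The vectors $Y_\alpha$ have components of both signs. Nevertheless,
\begin{equation}
(GY_\alpha)_\beta=\partial_tE_{\alpha\beta}>0 .
\label{eq:slide}
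\end{equation}
To prove this, let $\tilde e$ be the function $e^{(\alpha)}$ for the
endpoints $Q_\beta+t$, with $t>0$. Put $g(\lambda)=\tilde e(\lambda+t)$
for $\lambda>0$. For $\lambda>Q_\beta$, $g_\beta$ coincides with
$e^{(\alpha)}_\beta$. For $\lambda<Q_\beta$, splitting the integral in
Eq.~(\ref{eq:odd}) at $s=t$ gives
\begin{align}
g_\beta(\lambda)&=\int_0^\infty a_-(\lambda,s)g_{\bar\beta}(s)\,ds
+h_\beta(\lambda),\\
h_\beta(\lambda)&=\int_0^\infty\![a(\lambda+|s-t|)-a(\lambda+s+t)]
\,\tilde e_{\bar\beta}(s)\,ds .\nonumber
\end{align}
The source $h$ is positive, since $a$ decreases on the positive axis. By
the comparison principle, $g-e^{(\alpha)}\ge h$. Dividing by $t$ and
letting $t\to0$, we get
\begin{equation*}
\partial_tE_{\alpha\beta}\ge
-2\int_0^\infty a'(Q_\beta+s)\,e^{(\alpha)}_{\bar\beta}(s)\,ds>0 .
\end{equation*}

We also need the dependence of the densities on the endpoints.
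Increasing $Q_\beta$ by $\epsilon$ changes $\xi_\mu^{(\alpha)}(\lambda)$ by
$\epsilon Z_{\alpha\beta}
[R_{\mu\beta}(\lambda,Q_\beta)+R_{\mu\beta}(\lambda,-Q_\beta)]$. Since
$Z_{\mu\beta}=\delta_{\mu\beta}
+\int_{I_\mu}R_{\beta\mu}(Q_\beta,\lambda)\,d\lambda$, we have
\begin{equation}
\partial_{Q_\beta}\int_{I_\mu}\xi^{(\alpha)}_\mu
=2Z_{\alpha\beta}Z_{\mu\beta} .
\label{eq:hadamard}
\end{equation}
For $\alpha=1$ this is the known relation~\cite{chandak1}
\begin{equation}
Z_{1\beta}\,dQ_\beta=\pi(Z^{-1}d\nu)_\beta .
\label{eq:dQ}
\end{equation}
Appendix~\ref{app:limits} shows that the densities determine $(Q_1,Q_2)$
uniquely. Combining Eqs.~(\ref{eq:flow}) and (\ref{eq:dQ}) at fixed $c$,
we arrive at
\begin{equation}
d\eta_S^{(B)}=-\pi\sum_\beta\frac{A_\beta(GA)_\beta}{Z_{1\beta}}
\,(Z^{-1}d\nu)_\beta ,
\label{eq:deta}
\end{equation}
in which each coefficient $A_\beta(GA)_\beta/Z_{1\beta}$ is positive.

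\subsection{Coupling and composition}

By scaling, the exponents depend only on $\gamma$ and $x_F$. Lowering
$\gamma$ at fixed $x_F$ amounts to taking $d\nu$ to be a positive
multiple of $\nu$, so we need the sign of $Z^{-1}\nu$.

The odd function $p(\lambda)=\int_0^\lambda P\xi^{(1)}$ has
$p_\beta=\pi\nu_\beta$ for $\lambda\ge Q_\beta$. Inside the intervals it
obeys $p_\beta=\lambda\delta_{\beta1}+(\mathcal K*p)_\beta$. Subtract the
solution $e$ of Eq.~(\ref{eq:odd}) with $y=\pi\nu$. The difference solves
Eq.~(\ref{eq:compare}) with the source $\lambda\delta_{\beta1}$, and its
edge values are $J_\beta$. Thus
\begin{equation}
(Z^{-1}\nu)_\beta>0 ,
\label{eq:nupos}
\end{equation}
and Eq.~(\ref{eq:deta}) shows that $\eta_S^{(B)}$ increases strictly with
$\gamma$.

Replacing bosons by fermions corresponds to $d\nu=(0,-\rho)\,dx_F$. The
two endpoints now move in opposite directions. Using
$Y_2=(-Z_{12},Z_{11})/\det Z$, we find
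\begin{equation}
\frac{\partial\eta_S^{(B)}}{\partial x_F}
=\pi\rho\,\frac{Z_{11}^2A_2(GA)_2-Z_{12}^2A_1(GA)_1}
{Z_{11}Z_{12}\det Z} .
\label{eq:dx}
\end{equation}
The sum rule gave $Y_2\cdot A>0$ in Eq.~(\ref{eq:Yineq}).
Equation~(\ref{eq:slide}) gives $Y_2\cdot GA=A\cdot GY_2>0$. Written out,
these two inequalities are
\begin{equation*}
Z_{11}A_2>Z_{12}A_1,\qquad Z_{11}(GA)_2>Z_{12}(GA)_1 .
\end{equation*}
All four members are positive. Multiplying the inequalities shows that
the numerator in Eq.~(\ref{eq:dx}) is positive. Therefore, for all
$\gamma>0$ and $0<x_F<1$,
\begin{equation}
\frac{\partial\eta_S^{(B)}}{\partial\gamma}>0,\qquad
\frac{\partial\eta_S^{(B)}}{\partial x_F}>0 .
\label{eq:mono}
\end{equation}

Define $\tau=(2/\pi)\arctan(\gamma/2\pi)$. Appendix~\ref{app:limits} shows
that $\eta_S^{(B)}$ tends to $1/[2K(\gamma)]$ as $x_F\to0$, and to
$(1+\tau^2)/2$ as $x_F\to1$. As $\gamma\to\infty$ it tends to
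$(1+x_F^2)/2$, the value found in Ref.~\onlinecite{frahm}. Monotonicity
turns these limits into bounds:
\begin{equation}
\frac{1}{2K(\gamma)}<\eta_S^{(B)}<\frac{1+\min(x_F^2,\tau^2)}{2} .
\label{eq:main}
\end{equation}
Each of the three bounds is approached in the corresponding limit. At
fixed total density, every replacement of bosons by fermions weakens
superfluidity.

A second lower bound is more accurate at strong coupling. Since
$\xi_1^{(1)}\ge1$, we have $Q_1\le\pi\rho$, and Eq.~(\ref{eq:Abound})
gives $A_1>\tau$. The second component of Eq.~(\ref{eq:nupos}) reads
$E_{12}<(1-x_F)(1-E_{22})$, so that $A_2>x_F(1-E_{22})$. Finally,
$e_1^{(2)}$ is less than one and vanishes beyond $Q_1$, whence
\begin{equation*}
E_{22}<\int_0^{Q_1}a(Q_2-s)\,ds\le1-2T(Q_1)\le1-\tau .
\end{equation*}
Thus $A_2>\tau x_F$, and
\begin{equation}
\tau^2\,\frac{1+x_F^2}{2}<\eta_S^{(B)}<\frac{1+x_F^2}{2} .
\label{eq:two}
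\end{equation}
As $\tau\ge1-4/\gamma$, the infinite-coupling formula has a relative
error below $8/\gamma$, uniformly in the composition.

\subsection{Doping at fixed boson density}

We now add fermions at fixed $\rho_B$ and $c$, which is the situation
discussed in Ref.~\onlinecite{ots}. The reference value is
$\eta_0=1/[2K(c/\rho_B)]<1/2$. In the two extreme regimes,
App.~\ref{app:limits} gives
\begin{align}
\eta_S^{(B)}&=\frac{1}{2K(c/\rho)}+\frac{x_F^2}{2}+O(x_F^3),
&&\rho_F\to0,\label{eq:dilute}\\
\eta_S^{(B)}&=\frac{1}{2K(c_*/\rho_B)}+O(\rho_F^{-2}),
&&\rho_F\to\infty,\label{eq:dense}
\end{align}
with $c_*=c-c^2/(\pi^2\rho_F)$. Because $dK/d\gamma<0$, both expressions
lie below $\eta_0$. Dilute fermions act to first order as additional
bosons, while dense fermions screen the repulsion. In both regimes
superfluidity is enhanced, for every value of $c/\rho_B$.

Between these regimes the sign can be reversed. By Eq.~(\ref{eq:two}),
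$\eta_S^{(B)}>1/2>\eta_0$ whenever $\tau^2(1+x_F^2)\ge1$. This condition
holds, for example, at $\rho_F=\rho_B$ if $c\ge80\rho_B$, since then
$\tau\ge0.9$. For such couplings, $\eta_S^{(B)}-\eta_0$ changes sign at
least twice as $\rho_F$ grows. Superfluidity is first enhanced, then
suppressed, and finally enhanced again. The number $80$ is sufficient,
and we do not claim that it is optimal.

\section{Hard-core bosons}\label{sec:hc}

\subsection{Equal masses}

For the kernel~(\ref{eq:YG}), adding a majority particle gives
$y=(1,0)$, and adding a minority particle gives $y=(\pm1,1)$. Reversing
the sign of $e_2$ maps the attractive kernel to the repulsive one. Up to
an overall sign of $e$, it is therefore enough to treat the repulsive
kernel with $y_1=1$ and $y_2\in\{0,1\}$. In both cases
$y^\top(1-\kappa)y=1$. The remainder in Eq.~(\ref{eq:sumrule}) is
$4\langle e_1,e_2\rangle_a-2\langle e_2,e_2\rangle_{a*a}$.

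Its two terms can be combined. Apply Eq.~(\ref{eq:scalar}) first with
$(k,f,g)=(a*a,e_2,e_2)$ and then with $(a,e_2,a*e_2)$. Comparing the
results gives
$\langle e_2,e_2\rangle_{a*a}=2\langle a*e_2,e_2\rangle_a$. With
$\varphi_1=e_1-a*e_2$, we obtain for either species
\begin{equation}
(\eta_\theta)_{\sigma\sigma}=1+4\langle\varphi_1,e_2\rangle_a .
\label{eq:sumYG}
\end{equation}
On the half-line, Eq.~(\ref{eq:odd}) becomes
\begin{equation*}
\varphi_1=\begin{cases}0,&\lambda<Q_1,\\ 1-a*e_2,&\lambda>Q_1,\end{cases}
\quad
e_2=\begin{cases}a*\varphi_1,&\lambda<Q_2,\\ y_2,&\lambda>Q_2.\end{cases}
\end{equation*}
If $0\le e_2\le1$, the first equation gives $2T\le\varphi_1\le1$ beyond
$Q_1$. The second then returns a function with $0<e_2<1$ on $(0,Q_2]$.
This map is a contraction in the supremum norm, with constant at most
$1-2T(Q_2)$. Its fixed point therefore has these properties, and the last
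term of Eq.~(\ref{eq:sumYG}) is positive. We conclude that
\begin{equation}
\eta_S^{(B)}>\tfrac12,\qquad \eta_S^{(F)}>2
\label{eq:hc}
\end{equation}
for all $V_{BF}\ne0$ and all $\rho_B\neq\rho_F$. Both exponents thus have
a strict global minimum at $V_{BF}=0$. The model with only a
density-density coupling predicts a maximum there~\cite{ots}.

\subsection{Unequal masses}\label{sec:mass}

Second-order perturbation theory explains the reversal, and it applies to
any mass ratio. Let $\sigma$ be a species that is an ideal Fermi gas at
$V_{BF}=0$, either directly or after the Girardeau mapping. Let
$\bar\sigma$ be the other species. The sound velocities at $V_{BF}=0$ are
$u_\sigma$ and $u_{\bar\sigma}$.

The Fermi sea of $\sigma$ is $[-k_L,k_R]$, with
$k_{R,L}=\pi\rho_\sigma\pm w_\sigma$. The definitions of $M$ and $N$ give
\begin{equation}
N_{\sigma\sigma}-M_{\sigma\sigma}
=4\pi\,\partial_{k_R}\partial_{k_L}\varepsilon .
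\end{equation}
This derivative vanishes at orders zero and one in $V_{BF}$. The
second-order energy is
\begin{equation}
\varepsilon^{(2)}=-V_{BF}^2\int\frac{dq\,dq'}{(2\pi)^2}\int
\frac{S_{\bar\sigma}(q-q',\omega)\,d\omega}
{\omega+(q'^2-q^2)/2m_\sigma},
\end{equation}
where $q$ is inside the sea, $q'$ is outside, and $S_{\bar\sigma}$ is the
dynamic structure factor. The mixed derivative places $q$ and $q'$ at
opposite Fermi points, in two possible ways. Hence
\begin{equation}
N_{\sigma\sigma}-M_{\sigma\sigma}
=\frac{V_{BF}^2}{\pi}\chi_{\bar\sigma}(2\pi\rho_\sigma),
\label{eq:back}
\end{equation}
where $\chi(q)=2\int d\omega\,S(q,\omega)/\omega$ is the static
susceptibility. This is the usual induced backscattering amplitude. The
equal-mass lattice problem is discussed in Ref.~\onlinecite{penc}.

The off-diagonal elements are $N_{BF}=V_{BF}/\pi+O(V_{BF}^2)$ and
$M_{BF}=O(V_{BF}^2)$. The diagonal elements of $\eta_\theta$ are even
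under a simultaneous sign change of the two, so only the first-order part
of $N_{BF}$ matters here. The expansion of Ref.~\onlinecite{ots} shows
that it multiplies $\sqrt{N_{\sigma\sigma}/M_{\sigma\sigma}}$ by
\begin{equation*}
1-\frac{V_{BF}^2\,\chi_{\bar\sigma}(0)\,u_{\bar\sigma}^2}
{2\pi u_\sigma(u_B+u_F)^2}.
\end{equation*}
Including Eq.~(\ref{eq:back}), we obtain the complete second-order result
\begin{equation}
(\eta_\theta)_{\sigma\sigma}=1+\frac{V_{BF}^2}{2\pi u_\sigma}
\Big[\chi_{\bar\sigma}(2\pi\rho_\sigma)
-\frac{\chi_{\bar\sigma}(0)\,u_{\bar\sigma}^2}{(u_B+u_F)^2}\Big].
\label{eq:second}
\end{equation}
For $\sigma=F$ it holds at any $V_{BB}>0$.

For hard-core bosons we insert the Lindhard function of the fermions.
With $r=\rho_F/\rho_B\neq1$,
\begin{align}
2\eta_S^{(B)}=1+\frac{V_{BF}^2}{2\pi^2u_Bu_F}\Big[&
\frac r2\ln\Big|\frac{1+r}{1-r}\Big|\nonumber\\
&-\frac{r^2}{(r+m_F/m_B)^2}\Big].
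\label{eq:hcsecond}
\end{align}
The last term is the enhancement found in Ref.~\onlinecite{ots}, and the
logarithm competes with it. For $r>1$ the logarithmic term exceeds one
and always wins. The bracket is therefore negative if and only if
\begin{equation}
r<1\quad\text{and}\quad
\frac{m_F}{m_B}<\sqrt{\frac{r}{\mathrm{artanh}\,r}}-r .
\label{eq:criterion}
\end{equation}
The right-hand side decreases from $1$ at $r=0$ and vanishes at
$r\simeq0.834$. Enhancement at this order thus requires fermions that are
both lighter and less numerous than the bosons. For a
${}^{40}$K--${}^{87}$Rb mixture, the threshold is close to $r=1/2$.

The two calculations of this section can be checked against each other.
Take $m_F=m_B$, $r<1$ and $c\to0$. Then $Q_1\to\pi\rho_B$,
$Q_2\to\pi\rho_F$, $\varphi_1\to1$ beyond $Q_1$, and
$e_2(s)\simeq cs/[\pi(Q_1^2-s^2)]$. The remainder in
Eq.~(\ref{eq:sumYG}) becomes
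\begin{equation*}
\frac{2c^2}{\pi^2Q_1^2}\int_0^r\!\frac{z\,dz}{(1-z)(1+z)^3}
=\frac{c^2}{2\pi^2Q_1^2}\Big[\mathrm{artanh}\,r-\frac{r}{(1+r)^2}\Big],
\end{equation*}
in agreement with Eq.~(\ref{eq:hcsecond}).

\section{Conclusion}

The sum rule~(\ref{eq:sumrule}) makes it possible to compare exponents
without solving the Bethe equations. In the Lai-Yang mixture, boson
superfluidity is the dominant order for all parameters. Its exponent is
strictly increasing in coupling and in fermion fraction, and it obeys the
bounds~(\ref{eq:main}) and (\ref{eq:two}). The density-wave and $p$-wave
exponents never fall below the free-fermion value.

The enhancement of superfluidity by fermions is therefore not a general
property of one-dimensional mixtures. In the Lai-Yang mixture at fixed
boson density, it occurs for dilute and for dense fermions, but it is
interrupted at intermediate doping when the coupling is strong. For
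hard-core bosons it never occurs at equal masses, and at second order it
occurs precisely in the region~(\ref{eq:criterion}). We have not located
the doping levels at which the sign changes, and our results away from
the two solvable families are limited to second order in $V_{BF}$.

\appendix

\section{Density wave of the fermions and coaxial disks}
\label{app:disks}

For the Lai-Yang kernel, set $f_1=\xi_1^{(1)}-\xi_1^{(2)}$ and
$f_2=\xi_2^{(2)}-\xi_2^{(1)}$. Equation~(\ref{eq:xi}) gives
\begin{equation}
f_\beta(\lambda)+\int_{I_{\bar\beta}}a(\lambda-s)f_{\bar\beta}(s)\,ds=1 .
\label{eq:love}
\end{equation}
These are the Love equations for two unequal coaxial disks at the same
potential~\cite{love}. Let $\Omega$ be the union of two horizontal disks
of radii $Q_\beta$ at heights $z_\beta$, with $|z_1-z_2|=c/2$. In
cylindrical coordinates $(\varrho,z)$, the function
\begin{align*}
U=\frac2\pi\sum_\beta\int_0^\infty\! dq\,&e^{-q|z-z_\beta|}J_0(q\varrho)\\
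&\times\int_0^{Q_\beta}f_\beta(s)\cos qs\,ds
\end{align*}
is harmonic off $\Omega$, where $J_0$ is the Bessel function. Insert
$J_0(q\varrho)=(2/\pi)\int_0^\varrho
(\varrho^2-\lambda^2)^{-1/2}\cos q\lambda\,d\lambda$. On disk $\beta$,
$U$ becomes a weighted average of the left-hand side of
Eq.~(\ref{eq:love}), so $U=1$ there.

At infinity $U\simeq C/|\mathbf r|$, with the capacitance
$C(\Omega)=\pi^{-1}\sum_\beta\int_{I_\beta}f_\beta$. By
Eq.~(\ref{eq:hadamard}), with $D=(1,-1)$,
\begin{equation}
\partial_tC(\Omega)=\frac2\pi|Z^\top D|^2
=\frac{\eta^{(F)}_{ADW}}{\pi} .
\label{eq:dC}
\end{equation}
Increasing both radii by $t$ produces the Minkowski sum
$\Omega+\Delta_t$, where $\Delta_t$ is a horizontal disk of radius $t$.
The capacitance of $\Delta_t$ is $2t/\pi$. For nonempty compact sets in
$\mathbb R^3$, the Brunn-Minkowski inequality states that
\begin{equation}
C(\Omega+\Omega')\ge C(\Omega)+C(\Omega') .
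\label{eq:BM}
\end{equation}
It is due to Borell for convex bodies~\cite{borell} and to Akman for
arbitrary compact sets~\cite{akman}. Taking $\Omega'=\Delta_t$ and
$t\to0$ gives $\partial_tC\ge2/\pi$, that is, $\eta_{ADW}^{(F)}\ge2$.

For completeness we prove the case used here, by the supremal convolution
method of Refs.~\onlinecite{colesanti,akman}. Let $V$ and $U_t$ be the
equilibrium potentials of $\Delta_t$ and $\Omega+\Delta_t$, and define
\begin{equation*}
W(\mathbf r)=\max_{\mathbf p}\min\{U(\mathbf p),V(\mathbf r-\mathbf p)\}.
\end{equation*}
This function is continuous, vanishes at infinity, and equals one exactly
on $\Omega+\Delta_t$.

Suppose that $W>U_t$ somewhere. For small $\delta>0$, the function
$W-U_t-\delta(1+|\mathbf r|^2)^{-1/2}$ then has a positive maximum at a
point $\mathbf r_0$ off the disks. Let $\mathbf p_0$ be optimal for
$\mathbf r_0$, and put $\mathbf q_0=\mathbf r_0-\mathbf p_0$. Neither $U$
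nor $V$ has a local maximum below one, so
$U(\mathbf p_0)=V(\mathbf q_0)<1$.

The set of $\mathbf p$ with $V(\mathbf r_0-\mathbf p)>V(\mathbf q_0)$ is
an open spheroid. It has $\mathbf p_0$ on its boundary, and
$U\le U(\mathbf p_0)$ inside it. By the Hopf lemma,
$\nabla U(\mathbf p_0)=\mathbf n/b_1$ and
$\nabla V(\mathbf q_0)=\mathbf n/b_2$, for a unit vector $\mathbf n$ and
some $b_1,b_2>0$. Set $l=b_1/(b_1+b_2)$. The implicit function theorem
provides a smooth $\epsilon(\mathbf h)=O(|\mathbf h|^2)$ such that
\begin{align*}
\Phi(\mathbf h)&\equiv U(\mathbf p_0+l\mathbf h+\epsilon\mathbf n)\\
&=V(\mathbf q_0+(1-l)\mathbf h-\epsilon\mathbf n).
\end{align*}
Then $\Phi(\mathbf h)\le W(\mathbf r_0+\mathbf h)$, with equality at
$\mathbf h=0$.

In the average of the two expressions with weights $l$ and $1-l$, the
terms linear in $\epsilon$ cancel. Hence
$\nabla^2\Phi(0)=l^3\nabla^2U+(1-l)^3\nabla^2V=0$. The function
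$\Phi-U_t-\delta(1+|\mathbf r|^2)^{-1/2}$ thus has a strictly positive
Laplacian at its maximum, which is impossible. Therefore $W\le U_t$.
Choosing $\mathbf p=\mathbf r\,C(\Omega)/[C(\Omega)+C(\Delta_t)]$ and
letting $|\mathbf r|\to\infty$ gives Eq.~(\ref{eq:BM}).

\section{Limiting forms for the Lai-Yang mixture}\label{app:limits}

Integrating the two components of Eq.~(\ref{eq:xi}) for $\alpha=1$ gives
$\pi\rho_F\le Q_1\le\pi\rho$ and
\begin{equation}
x_F=\int_{I_1}\frac{\xi_1^{(1)}(s)}{2\pi\rho}
\,[T(Q_2-s)+T(Q_2+s)]\,ds .
\label{eq:xF}
\end{equation}
At fixed $Q_2$, Eq.~(\ref{eq:hadamard}) shows that $\rho$ increases with
$Q_1$, and it runs from $0$ to $\infty$. Each $\rho$ therefore defines a
curve $Q_1(Q_2)$. Along it, $x_F$ is strictly decreasing in $Q_2$ by
Eq.~(\ref{eq:dQ}), and runs from $1$ to $0$ by Eq.~(\ref{eq:xF}). The
densities thus fix the endpoints uniquely.

For $x_F\to1$ at fixed $\gamma$, we have $Q_2\to0$ and $Q_1\to\pi\rho$.
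Equation~(\ref{eq:A}) gives $A\to(\tau,1)$. In the same limit $E_{11}$,
$E_{12}$ and $E_{22}$ vanish, so that $\eta_S^{(F)}$ and
$\eta_{ADW}^{(B)}$ tend to $2$.

For $\gamma\to\infty$ at fixed $x_F$, we have $Q_1/c\to0$.
Equations~(\ref{eq:A}) and (\ref{eq:xF}) show that $A_1\to1$, and that
$A_2$ and $x_F$ both differ from $2T(Q_2)$ by $O(Q_1/c)$. Hence
$A\to(1,x_F)$.

For $x_F\to0$, the endpoint $Q_2$ diverges while $Q_1$ stays bounded. For
bounded $s$ we have $a_-(Q_2,s)=O(Q_2^{-3})$. Both $x_F$ and $A_2$
therefore equal $2T(Q_2)+O(Q_2^{-3})$, where
$2T(Q_2)\simeq c/(\pi Q_2)$. Now eliminate the second component from
Eqs.~(\ref{eq:xi}) and (\ref{eq:A}), and extend the integral over $I_2$ to
the whole line. The error is $O(Q_2^{-3})$, because the omitted
integrands are $O(s^{-4})$.

The resulting equations are those of the Lieb-Liniger gas, with kernel
$a*a$, endpoint $Q_1$ and dressed charge $\sqrt K$~\cite{lieb,haldane}.
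The scalar form of Eq.~(\ref{eq:J}) gives
$A_1=K(\gamma)^{-1/2}+O(x_F^3)$, which proves Eq.~(\ref{eq:dilute}). The
scalar forms of Eqs.~(\ref{eq:flow}) and (\ref{eq:dQ}) give
$dK/d\gamma<0$. In addition, Eq.~(\ref{eq:Y}) implies
\begin{equation*}
\eta_{ADW}^{(F)}=\frac{2|A|^2}{[A_1(1-E_{22})+A_2E_{21}]^2}.
\end{equation*}
This tends to $2$, since $A_2$ and $E_{22}$ vanish in the limit.

Finally, let $\rho_F\to\infty$ at fixed $\rho_B$ and $c$. Then
$Q_1=\pi\rho_F+O(1)$. The endpoint $Q_2$ stays bounded, because
$2\pi\rho_B\ge\int_{I_2}d\lambda\int_{I_1}ds\,a(\lambda-s)$. We eliminate
the first component in the same way as before. Up to $O(Q_1^{-3})$, the
function $\xi_2^{(1)}$ obeys the Lieb-Liniger equation on $I_2$, with its
source multiplied by $1-c/(\pi Q_1)$. So $Q_2$ is the endpoint of a pure
Bose gas of density $\rho_B/[1-c/(\pi Q_1)]+O(Q_1^{-3})$.
Equation~(\ref{eq:A}) shows that $A_2^2$ equals $1/K$ for that gas up to
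$O(Q_1^{-3})$, and that $A_1=O(Q_1^{-1})$. This proves
Eq.~(\ref{eq:dense}).

\end{document}
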